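# Hessians and higher variations of spectral zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okikiolu showed that for a geometric operator of Laplace type on a closed $n$-manifold, the Hessian of the modified zeta function $\mathcal Z(s)$ with respect to the metric is a sum of two polyhomogeneous pseudodifferential operators, of degrees $n-2s$ and $2$. We prove this for geometric elliptic differential operators with a spectral cut, of any order $m$ and with any principal symbol. The degrees are $n-ms$ and $m$. For a class of self-adjoint operators which includes the Laplace type and GJMS operators, we then bound all higher variations in the Sobolev norm dictated by the Hessian. For the Laplace–Beltrami operator and $\Re s<n/2$, it follows that $\mathcal Z(s)$ is real-analytic on the uniformly positive metrics of class $L^\infty\cap H^{n/2-\Re s}$. This exponent is optimal when $n\ge3$. In odd dimensions the determinant is therefore analytic on $L^\infty\cap H^{n/2}$.

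## 1. Introduction.

Let $M$ be a closed manifold of dimension $n$ and $E$ a complex vector bundle over $M$. Suppose that each Riemannian metric $g$ determines a differential operator $F=F_g$ of order $m\ge1$ on $C^\infty(E)$. Give $\partial^\alpha g$ the weight $|\alpha|$. Near the metric under consideration we assume the following.

* **(A1)** In local coordinates, the coefficient of $\partial^\beta$ in $F$ is a polynomial of weight at most $m-|\beta|$ in the derivatives of $g$. The coefficients of this polynomial are smooth functions of $x$, $g(x)$ and the volume $V$.
* **(A2)** The principal symbol $f(x,\eta)$ has no eigenvalue in $(-\infty,0]$ for $\eta\ne0$, and $F$ has no eigenvalue in $(-\infty,0)$.
* **(A3)** The algebraic multiplicity $d\geq 0$ of the eigenvalue $0$ is constant.

If the eigenvalues of $f$ avoid some ray, (A2) can be arranged by multiplying $F$ by a constant. We do not assume that $F$ is self-adjoint or that $f$ is scalar.

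Let $Z(s)=\sum_{\lambda_j\ne0}\lambda_j^{-s}$, summed over the eigenvalues of $F$. Put $S=(ms-n)/2$ if $m$ is even and $S=ms-n$ if $m$ is odd. The function
$$\mathcal Z(s)=\frac1{\Gamma(S)}\Big(\Gamma(s)Z(s)+\frac ds\Big)\tag{1.1}$$
is entire. For $m=2$ it is the modified zeta function of [Ok2], up to a term independent of $g$. With $V$ frozen, the derivative of $F$ in the direction $h\in C^\infty(S^2M)$ has the form
$$F'(h)=\sum_{|\alpha|+|\beta|\le m}A_{\alpha\beta}(\partial^\alpha h)\,\partial^\beta,\tag{1.2}$$
with $A_{\alpha\beta}$ pointwise linear. Set $f'_h(\xi,\eta)=\sum_{|\alpha|+|\beta|=m}(i\xi)^\alpha(i\eta)^\beta A_{\alpha\beta}(h)$. Let $\langle\!\langle\,,\rangle\!\rangle$ be the bilinear $L^2$ pairing on $S^2M$, and let $\mathbb N^+=\{1,2,\dots\}$.

**Theorem 1.** *Assume (A1)–(A3). For every $s\in\mathbb C$ there is a unique symmetric pseudodifferential operator $T_s$ with*
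$$\operatorname{Hess}\mathcal Z(s)(h,k)=\langle\!\langle h,T_sk\rangle\!\rangle .$$
*It is entire in $s$, and $\partial_s^JT_s$ represents the Hessian of $\partial_s^J\mathcal Z(s)$. For $S\notin\mathbb N^+$ we have $T_s=U_s+V_s$, where $U_s$ and $V_s$ are polyhomogeneous of degrees $n-ms$ and $m$. The families $U_s/\Gamma(1-S)$ and $V_s/\Gamma(1-S)$ are entire.*

*The symbol expansion of $U_s$ is determined locally by $F$ and $F'$. In coordinates orthonormal at $x$, and for any integer $N>\max(n/m,\Re s)$, its leading term is given by*
$$\begin{aligned}\langle h,u_s(x,\xi)k\rangle={}&\frac{m\,N!\,(2\pi)^{-n}}{\Gamma(N-s)\Gamma(S)}\sum_{\substack{N_1+N_2=N+2\\N_1,N_2\ge1}}\operatorname{fp}\!\int_{\tau>0}\tau^{m(N-s)-1}\\
&\times\operatorname{tr}\Big[f'_h(-\xi,\eta+\xi)\big(f(\eta+\xi)+\tau^m\big)^{-N_1}f'_k(\xi,\eta)\big(f(\eta)+\tau^m\big)^{-N_2}\Big]d\eta\,d\tau .\end{aligned}\tag{1.3}$$

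The finite part fp is defined in Section 2.

Theorem 1 shows that the Hessian is bounded on a Sobolev space whose index is half its order. Our main result is that this space also controls $\mathcal Z(s)$ itself.

Fix a smooth metric $g_0$, and a Hermitian metric and compatible connection on $E$. Use them to define $\nabla$, integrals and norms. Write metrics as $g=g_0e^h$, where $h$ is a $g_0$-symmetric endomorphism. Let $m=2\ell$, and suppose that $F$ is the operator associated with the form $Q_h$ and the inner product $(\,,)_h$ given by
$$Q_h(u,v)=\int_M\sum_{i,j=0}^{\ell}\langle a_{ij}\nabla^ju,\nabla^iv\rangle,\qquad (u,v)_h=\int_M\langle\rho u,v\rangle .$$

* **(B)** $\rho$ and $a_{\ell\ell}$ are positive definite functions of $(x,h(x))$. Each $a_{ij}=a_{ji}^*$ is a polynomial of weight at most $m-i-j$ in $\nabla h,\dots,\nabla^\ell h$. All coefficient functions are smooth in $x$ and extend holomorphically in $h(x)$ near real values.

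Every self-adjoint natural operator with principal symbol $|\xi|_g^m$ satisfies (B). To see this, subtract $(\nabla_g^\ell)^*\nabla_g^\ell$. In each remaining term of the form, at most one factor carries more than $\ell$ derivatives, and integration by parts removes the excess. Thus (B) covers the Hodge, Bochner and conformal Laplacians and the GJMS operators. We omit normalizing factors $V^{m/n}$, which only multiply $Z(s)$ by $V^{-ms/n}$.

If the $a_{ij}$ contain no derivatives of $h$, as for the Laplace–Beltrami operator, put $\kappa=0$ and $\mathcal X=L^\infty$. Otherwise put
$$\kappa=\ell,\qquad\mathcal X=L^\infty\cap W^{\ell,n_*/\ell},$$
where $n_*=\max(n,m)$ if $m\ne n$, and $n_*$ is any number greater than $n$ if $m=n$. For $h\in\mathcal X$ the form $Q_h$ is closed on $H^\ell$ and bounded below (Section 5), so $F$ has discrete spectrum. Let $\mathcal U$ be an open set of real $h\in\mathcal X$ on which $F\ge0$ and $\dim\ker F=d$. For the Laplace–Beltrami operator we may take all real $h\in L^\infty$.

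Let $\Omega=(1+\nabla^*\nabla)^{1/2}$. Given $\sigma\in\mathbb R$ and an integer $J\ge0$, put $r=(n-m\sigma)/2$ and define a Hilbert space $\mathcal H$ by
$$\|h\|_{\mathcal H}=\begin{cases}\|\Omega^r\log^{J/2}(2\Omega)h\|_2,&r>\kappa,\\ \|\Omega^\kappa\log^{(J+1)/2}(2\Omega)h\|_2,&r=\kappa,\\ \|\Omega^\kappa h\|_2,&r<\kappa.\end{cases}$$
For $J=0$ and $r\ne\kappa$ this is $H^{\max(r,\kappa)}$.

**Theorem 2.** *Assume (B).*

*(a) For $h\in\mathcal U\cap\mathcal H$, the function $\mathcal Z(s)$ continues holomorphically to $\Re s>\sigma$, and $\partial_s^J\mathcal Z(s)$ extends continuously to $\Re s\ge\sigma$. For each such $s$, the number $\Phi(h)=\partial_s^J\mathcal Z(s)$ is a real-analytic function of $h$ in the norm of $\mathcal X\cap\mathcal H$.*

*(b) Suppose $0\in\mathcal U$. There is $C$, locally uniform in $s$, such that for all $k\ge2$,*
$$|D^k\Phi(0)(h,\dots,h)|\le C^kk!\,\|h\|_{\mathcal X}^{k-2}\|h\|_{\mathcal H}^2.\tag{1.4}$$
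*When $\|h\|_{\mathcal X}$ is small, the Taylor series converges to $\Phi(h)$, however large $\|h\|_{\mathcal H}$ is. In particular,*
$$\big|\Phi(h)-\Phi(0)-D\Phi(0)h-\tfrac12D^2\Phi(0)(h,h)\big|\le C'\|h\|_{\mathcal X}\|h\|_{\mathcal H}^2.\tag{1.5}$$

*(c) Suppose in addition that $\Re s=\sigma$, $r>\kappa$, and $\langle k,u_s(x,\xi)k\rangle\ne0$ at $g_0$ for some $(x,\xi)$ and some real $k$. Then there are smooth $h_\lambda$, tending to $0$ in $\mathcal X$ and in $C^t$ for every $t<r$, such that*
$$|\Phi(h_\lambda)|\ge c\|h_\lambda\|^2_{\mathcal H}\to\infty .$$
*The norms $\|h_\lambda\|_{\mathcal H}$ may grow as slowly as we please. These hypotheses hold for the Laplace–Beltrami operator whenever $n\ge3$ and $\Re s=\sigma<n/2$.*

If $m<n$, then $H^{n/2}\subset W^{\ell,n/\ell}$, so for $\sigma\le0$ we have $\mathcal X\cap\mathcal H=L^\infty\cap\mathcal H$. Expanding (1.1) at $s=0$ gives the following statement, in which $Z'(0)$ is a derivative from the right.

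**Corollary.** *Let $m<n$. If $n$ is odd, then $\log\det F=-Z'(0)$ is real-analytic on $\mathcal U\cap H^{n/2}$ in the norm of $L^\infty\cap H^{n/2}$. If $n$ is even, the same holds with the $H^{n/2}$ norm replaced by $\|\Omega^{n/2}\log^{1/2}(2\Omega)h\|_2$. For the Laplace–Beltrami operator, the determinant has no continuous extension to $C^t$ metrics for any $t<n/2$.*

Estimate (1.5) also lets the Hessian decide local extremality without loss of derivatives. Suppose that $\Phi$ is real, $D\Phi(0)=0$, and $D^2\Phi(0)(h,h)\ge c\|h\|^2_{\mathcal H}$ on some subspace, such as a gauge slice. Then $\Phi(h)\ge\Phi(0)+\frac c4\|h\|_{\mathcal H}^2$ for all $h$ in that subspace which are small in $\mathcal X$. For the Laplace–Beltrami operator this means merely uniformly small.

We do not know whether the extra logarithm in $\mathcal H$ is needed on the single line $r=\kappa$. We also make no claim of optimality where $u_s$ vanishes.

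For operators of Laplace type, Theorem 1 is due to Okikiolu [Ok2, Theorem 1], following her work on determinants in odd dimensions [Ok1]. She remarks there, without proof, that more general operators behave similarly, and that the resolvent can be used in place of the heat kernel. Her theorem was applied to forms in [OW], extended to the square of the Dirac operator in [Mo], and used on spheres in [MO].

The closest result to Theorem 2 that we know is the proposition stated in [Ok2, Section 2]. For Laplace type operators it gives $C^k$ dependence on metrics in $H^t$ when $t>k+1+n/2+\max(0,-\Re s)$. Theorem 2 gives analyticity, with an exponent independent of $k$. For bounded potentials on a fixed smooth background, Smith and Zworski [SZ] and Smith [Sm] found the sharp relation between Sobolev regularity and heat trace expansions. Here the principal part is rough as well. Park, Pfeffer and Sheffield [PPS] treat Lipschitz conformal factors on surfaces by Brownian loops, and raise the problem of spectral expansions for rough metrics.

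**The simplified scalar case.** Pretend that $F$ has constant coefficients and that $F'(h)$ is multiplication by $h$. The symbol of the Hessian is then a combination of integrals
$$\int_{\tau>0}\tau^{w-1}\big(f(\eta+\xi)+\tau^m\big)^{-N_1}\big(f(\eta)+\tau^m\big)^{-N_2}\,d\eta\,d\tau .$$
The region where both $(\eta,\tau)$ and $(\eta+\xi,\tau)$ are large scales with $\xi$ and produces $U_s$. The two regions where one of them stays bounded produce $V_s$.

Now fix $\tau$. Frequencies $|\xi|\ll\tau$ of $h$ enter through a power series in $\xi/\tau$, which the Mellin transform turns into poles. Frequencies $|\xi|\gg\tau$ enter only through their $L^2$ norm. We prove Theorem 2 by showing that both facts survive for the full nonlinear functional.

**The general case.** Our proof of Theorem 1 is a moment expansion, in the spirit of [EK] and of the singular asymptotics lemma of [BS]. For Theorem 2 we combine Schatten class bounds of Kato–Seiler–Simon type [Si] with the telescoping used by Meyer [Me] for composition operators. Gagliardo–Nirenberg inequalities play the same role as in [SZ].

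Section 2 lists the standard facts we use, and Section 3 gives the variation formulas. Theorem 1 is proved in Section 4. Section 5 contains two estimates at a single scale, and Section 6 sums them to prove Theorem 2.

## 2. Background and conventions.

Let $\mathbb H=\{\zeta=(\eta,\tau):\eta\in\mathbb R^n,\ \tau\ge0\}$, and identify $\xi\in\mathbb R^n$ with $(\xi,0)$. A *classical symbol* of degree $a$ on $\mathbb R^n$ or $\mathbb H$ is a smooth function with a differentiable expansion $p\sim p_a+p_{a-1}+\cdots$ at infinity, where $p_j$ is homogeneous of degree $j$. An *entire family* has symbols entire in $s$, with locally uniform symbol estimates.

*The resolvent* ([Se], [Sh, §9], [GS]). Suppose that $f$ satisfies (A2) and that $R=(F+\tau^m)^{-1}$ exists for $\tau\ge\tau_0>0$. Existence is automatic for large $\tau_0$. Let $A$ be a differential operator. After localization in a chart, the left and right symbols of $AR^k$ are restrictions to $\tau\ge\tau_0$ of classical symbols on $\mathbb H$ of degree $\operatorname{ord}A-mk$. They depend smoothly on $x$ and on auxiliary parameters. Off the diagonal, the kernel is $O(\tau^{-\infty})$ with all derivatives. The homogeneous terms come from the usual local recursion, which shows that for even $m$,
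$$p_j(-\eta,\tau)=(-1)^jp_j(\eta,\tau),\qquad p_j\text{ is smooth in }(\eta,\tau^2).\tag{2.1}$$

*Finite parts.* Let $\phi$ be smooth on $\mathbb H$ except at finitely many boundary points. Suppose that at these points and at infinity it has expansions in homogeneous functions $\phi_j$ of integer degree. For $\Re w>0$ and $w\notin\mathbb Z$, define $\operatorname{fp}\int\tau^{w-1}\phi\,d\zeta$ using polar coordinates and the rule
$$\int_0^ut^{c-1}dt=\frac{u^c}c=-\int_u^\infty t^{c-1}dt .$$
This extends the ordinary integral, respects dilations, and vanishes when $\phi$ is homogeneous. It has simple poles in $w$. The residue at an integer $w$ is a signed sum of integrals of $\tau^{w-1}\phi_{-n-w}$ over the unit half-sphere.

*Sobolev spaces.* For $\tau\ge1$, let $\Lambda=(1+\tau^{-2}\nabla^*\nabla)^{1/2}$, and let $H_\tau^t$ have norm $\|\Lambda^tu\|_2$. An operator has *order $a$ at scale $\tau$* if it maps $H^t_\tau\to H_\tau^{t-a}$ for every $t$, uniformly in $\tau$. The embedding $\|u\|_\infty\le C\tau^{n/2}\|u\|_{H^t_\tau}$, for $t>n/2$, shows that an operator of order less than $-n$ at scale $\tau$ has kernel $O(\tau^n)$.

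We use elliptic regularity in the following form. Consider a uniformly elliptic operator of order $2\ell$ in $\tau^{-1}\nabla$ whose coefficients satisfy $|\nabla^jc|\le C_j\tau^j$. If its inverse $H_\tau^{-\ell}\to H^\ell_\tau$ is uniformly bounded, then that inverse has order $-2\ell$ at scale $\tau$. This follows from interior estimates on balls of radius $1/\tau$, and duality.

A section has *frequency at most $\lambda$* if it lies in the spectral subspace of $\Omega$ for $[1,\lambda]$. Fix a real even $\varphi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put $P_\nu=\varphi(2^{-\nu}\Omega)$. Note that $P_0=0$. By the semiclassical functional calculus [Zw, Chapter 14], the $P_\nu$ are uniformly bounded on $L^\infty$, and sections of frequency at most $\lambda$ satisfy
$$\|\nabla^jh\|_\infty\le C_j\lambda^j\|h\|_\infty,\qquad\|h\|_\infty\le C\lambda^{n/2}\|h\|_2.\tag{2.2}$$
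The Gagliardo–Nirenberg inequality [Ni] states that
$$\|\nabla^jh\|_{pK/j}\le C\|h\|_\infty^{1-j/K}\|h\|_{W^{K,p}}^{j/K},\qquad1\le j\le K,\quad 1<p<\infty.\tag{2.3}$$
Finally, $\mathfrak S_p$ denotes the Schatten class, with $\mathfrak S_\infty$ meaning the bounded operators. Hölder's inequality and complex interpolation hold in this scale [Si, Chapter 2].

## 3. Variation formulas.

Fix an integer $N>n/m$ and let $\Re s<N$. Put
$$\Theta(z)=\operatorname{tr}(F+z)^{-N},\qquad c_N(s)=\frac{\Gamma(N)}{\Gamma(N-s)},\qquad w=m(N-s).$$
For $\Re s>n/m$, the beta integral and Lidskii's theorem give
$$\Gamma(s)Z(s)=c_N(s)\int_0^\infty\mu^{N-1-s}\big(\Theta(\mu)-d\mu^{-N}\big)\,d\mu.\tag{3.1}$$
Choose $\delta>0$ so that $F$ has no nonzero eigenvalue of modulus at most $2\delta$. For $\mu\le\delta$,
$$\Theta(\mu)-d\mu^{-N}=\frac1{2\pi i}\oint_{|z|=2\delta}\frac{\Theta(z)}{z-\mu}\,dz .$$
Hence, for any $\tau_0$ with $\tau_0^m\ge\delta$,
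$$\Gamma(S)\mathcal Z(s)=mc_N(s)\int_{\tau_0}^\infty\tau^{w-1}\Theta(\tau^m)\,d\tau+\int_\Sigma\Theta\,d\omega_s+d\,\frac{1-c_N(s)\delta^{-s}}s.\tag{3.2}$$
Here $\Sigma$ is the union of the circle $|z|=2\delta$ and the segment $[\delta,\tau_0^m]$. The complex measure $\omega_s$ is holomorphic in $s$ and does not depend on $F$. The last term is entire. The right side of (3.2) makes sense for all operators near $F$, and it is this expression that we differentiate.

With $R=(F+z)^{-1}$,
$$D\Theta(h)=-N\operatorname{tr}F'(h)R^{N+1},\tag{3.3}$$
$$D^2\Theta(h,k)=-N\operatorname{tr}F''(h,k)R^{N+1}+N\sum_{\substack{N_1+N_2=N+2\\N_1,N_2\ge1}}\operatorname{tr}F'(h)R^{N_1}F'(k)R^{N_2}.\tag{3.4}$$

Let $z=\tau^m$ and $\operatorname{ord}A\le m$. By Section 2, the kernel of $AR^{N+1}$ on the diagonal has an expansion in $C^\infty(M)$ in the powers $\tau^{n-mN-j}$, $j\ge0$. When $m$ is even, (2.1) shows that only even $j$ occur. The resulting poles in (3.2) are simple and lie at $S=0,-1,\dots$, where they are cancelled by $1/\Gamma(S)$.

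It follows that $\mathcal Z(s)$ is entire and depends smoothly on parameters, and that $D\mathcal Z(s)$ is given by a smooth density, entire in $s$. Likewise the first term of (3.4) contributes to $T_s$ an entire family of differential operators of order at most $m$.

Treating $V$ as an independent parameter in (3.2), the chain rule shows that its variation adds only a multiplication operator and a smoothing operator of finite rank. We therefore freeze $V$. For the same reason, using the chart $g_0e^h$ in place of $g_0+h$ changes the Hessian by a multiplication operator.

## 4. The symbol of $T_s$.

**Lemma 4.1.** *(a) Let $p,q$ be classical symbols on $\mathbb H$ of integer degrees $a,b$. As $|\xi|\to\infty$, locally uniformly for $\Re w>0$, $w\notin\mathbb Z$,*
$$\begin{aligned}\operatorname{fp}\!\int\tau^{w-1}p(\zeta+\xi)q(\zeta)\,d\zeta\ \sim{}&\sum_{i\le a,\,j\le b}\operatorname{fp}\!\int\tau^{w-1}p_i(\zeta+\xi)q_j(\zeta)\,d\zeta\\&+\sum_\gamma\frac{\partial^\gamma p(\xi)}{\gamma!}\operatorname{fp}\!\int\tau^{w-1}\zeta^\gamma q\,d\zeta+\sum_\gamma\frac{\partial^\gamma q(-\xi)}{\gamma!}\operatorname{fp}\!\int\tau^{w-1}\zeta^\gamma p\,d\zeta .\end{aligned}\tag{4.1}$$
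*The term $(i,j)$ of the first sum is homogeneous in $\xi$ of degree $w+n+i+j$.*

*(b) Let $p,q$ be classical symbols on $\mathbb R^n$ of integer degrees with $a+b<-n$. Then*
$$\int p(\eta+\xi)q(\eta)\,d\eta=\sum_{|\gamma|<-n-b}\frac{\partial^\gamma p(\xi)}{\gamma!}\int\eta^\gamma q+\sum_{|\gamma|<-n-a}\frac{\partial^\gamma q(-\xi)}{\gamma!}\int\eta^\gamma p+O\big(|\xi|^{n+a+b}\log|\xi|\big).$$

*Proof.* Put $t=|\xi|$. Let $\chi$ be smooth, supported in $|\zeta|<1/3$ and equal to $1$ near $0$. Split the integral using $\chi(\zeta/t)$, $\chi((\zeta+\xi)/t)$ and the complementary function.

(a) On the complementary piece, $|\zeta|\asymp|\zeta+\xi|\gtrsim t$. Replacing $pq$ by $\sum_{i+j>-L}p_iq_j$ therefore costs $O(t^{\Re w+n-L})$ for large $L$. This gives the corresponding piece of the first sum.

The first piece is $\int\tau^{w-1}q(\zeta)\phi(\zeta/t)\,d\zeta$, where $\phi(\zeta)=\chi(\zeta)p(t\zeta+\xi)$. The function $t^{-a}\phi$ has an expansion in powers of $1/t$ in $C_c^\infty(\mathbb H)$. Given $L$, choose $I>L+n+\Re w$ and write $q=\sum_{j>-I}q_j+\tilde q$.

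By dilation, $q_j$ contributes $t^{w+n+j}\operatorname{fp}\int\tau^{w-1}q_j\phi$. Expanding $\phi$ gives the corresponding piece of the first sum.

For $\tilde q$, replace $\phi(\zeta/t)$ by its Taylor polynomial $\sum_{|\gamma|<L}\partial^\gamma p(\xi)\zeta^\gamma/\gamma!$. The remainder is $O(t^{a-L}|\zeta|^L)$ on $\mathbb H$, and all its derivatives are $O(t^{a-L})$ on the unit ball. Since $\tilde q=O(|\zeta|^{-I})$ at infinity, the remainder contributes $O(t^{a-L})$. The polynomial gives the second sum, because finite parts of homogeneous functions vanish. The piece near $\zeta=-\xi$ is handled symmetrically.

(b) The complementary piece is $O(t^{n+a+b})$. So is the first piece if $n+b>0$. Otherwise, subtract from $\phi(\eta/t)$ its Taylor polynomial of degree less than $L=-n-b$. The error is at most
$$Ct^a\int_{|\eta|<t}\langle\eta\rangle^b\Big(\frac{|\eta|}t\Big)^Ld\eta+Ct^a\int_{|\eta|>t}|\eta|^b\Big(\frac{|\eta|}t\Big)^{L-1}d\eta\le Ct^{n+a+b}\log t .$$
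The remaining piece is symmetric. ∎

*Proof of Theorem 1.* By Section 3, only the sum in (3.4) remains. Off the diagonal its kernel is a product of resolvent kernels, and so it contributes a smooth kernel holomorphic in $s$. It suffices to study the form $\operatorname{Hess}\mathcal Z(s)(\chi h,\chi k)$, with $\chi$ supported in a chart.

By (1.2), the sum in (3.4) consists of terms $\operatorname{tr}(\phi P\psi Q)$. Here $\phi$ and $\psi$ are components of $\partial^\alpha h$ and $\partial^{\alpha'}k$, and
$$P=A\partial^\beta R^{N_1}\chi',\qquad Q=A'\partial^{\beta'}R^{N_2}\chi',\qquad|\alpha|+|\beta|\le m,\quad|\alpha'|+|\beta'|\le m .$$
The matrices $A,A'$ are supported in $\operatorname{supp}\chi$, and $\chi'$ is a cutoff equal to $1$ there. Let $p$ be the left symbol of $P$ and $q$ the right symbol of $Q$. Their degrees $a=|\beta|-mN_1$ and $b=|\beta'|-mN_2$ satisfy
$$a+b+|\alpha|+|\alpha'|\le-mN,\qquad\max(a,b)+|\alpha|+|\alpha'|\le m.\tag{4.2}$$
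Since $a+b<-n$, the kernel of $P\psi Q$ is an absolutely convergent integral. Restricting it to the diagonal gives
$$\operatorname{tr}(\phi P\psi Q)=(2\pi)^{-2n}\iint\phi(x)e^{ix\cdot\xi}\hat\psi(\xi)\Big(\int\operatorname{tr}p(x,\eta+\xi)q(x,\eta)\,d\eta\Big)d\xi\,dx.\tag{4.3}$$

Insert (4.3) in (3.2), and write $\int_{\tau_0}^\infty=\int_0^\infty-\int_0^{\tau_0}$, using the extensions of $p,q$ to $\mathbb H$. The first part is an integral as in Lemma 4.1(a). It converges for $n/m<\Re s<N$, and its finite part is its continuation. The second part and the integral over $\Sigma$ are superpositions of the integrals in Lemma 4.1(b), holomorphic in $s$.

Now integrate by parts to move $\partial^\alpha$ off $h$. We obtain the left symbol $t_s(x,\xi)$ of the localized Hessian, which is independent of $N$. By (4.2), for $ms\notin\mathbb Z$ it has an expansion, up to $O(|\xi|^{n+1-mN})$, in terms of two kinds:

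* terms of degrees $n-ms,\ n-ms-1,\dots$, which come from the first sum in (4.1) and are locally determined;
* terms of degrees $m,\ m-1,\dots$, which come from everything else.

These degrees are distinct, so the terms are determined by $t_s$. As $N$ is arbitrary, we get a complete expansion. The derivatives of $t_s$ are integrals of the same kind, and hence are polynomially bounded in $\xi$. By [Hö, Proposition 18.1.4], the expansion therefore holds in the sense of symbols, locally uniformly for $ms\notin\mathbb Z$. Its term of degree $n-ms$ is (1.3).

It remains to locate the poles. The finite parts in (4.1) have simple poles at integer $w$, that is, at $ms-n\in\mathbb Z$. Suppose $m$ is even. By (2.1), only even powers of $\tau$ occur in the Taylor series of $p_i$ and $q_j$ at $(\pm\xi,0)$. So every residue that contributes is the integral of a function of parity $(-1)^{n+w}$ in $\eta$, and it vanishes unless $ms-n$ is even. For either parity of $m$, then, the poles lie at $S\in\mathbb Z$. The factor $1/\Gamma(S)$ removes those with $S\le0$.

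The left side of (4.1) has poles only where $w\ge-n-a-b\ge mN-n$, which means $S\le0$. So $t_s$ is entire, and the homogeneous terms become entire after division by $\Gamma(1-S)$. The maximum principle on small discs extends the remainder estimates across the points $ms\in\mathbb Z$.

Borel summation, with the cutoff of the $j$th term chosen uniformly for $|s|\le j$, now gives an entire family $U_s/\Gamma(1-S)$ with the first kind of terms as its expansion. Patch these families by a partition of unity and put $V_s=T_s-U_s$. Cauchy's formula shows that $T_s$ is pseudodifferential also for $S\in\mathbb N^+$, and gives the statement about $\partial_s^J$. Symmetry and uniqueness are immediate. ∎

## 5. Perturbing at a single scale.

From now on (B) holds and $h$ may be complex. Fix a real $h_*\in\mathcal X$. Choose $A$ such that $\|h\|_\infty\le A$ and $\|P_\nu h\|_\infty\le A$ whenever $\|h-h_*\|_{\mathcal X}\le1$. Choose $\delta_0>0$ such that near the convex set
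$$\mathcal C=\{|\Re h|\le A,\ |\Im h|\le\delta_0\}$$
the coefficient functions are holomorphic, and the Hermitian parts of $\rho$ and $a_{\ell\ell}$ are uniformly positive. Let $\mathcal B$ be a complex ball about $h_*$ in $\mathcal X$, so small that $h$ and all $P_\nu h$ take values in $\mathcal C$ for $h\in\mathcal B$.

Put $\beta(h)=\sum_{j=1}^\kappa|\nabla^jh|^{1/j}$, so that $|a_{ij}|\le C(1+\beta(h))^{m-i-j}$. By (2.3), $\|\beta(h)\|_{n_*}$ is bounded on bounded subsets of $\mathcal X$ and tends to $0$ with $\|h\|_{\mathcal X}$. The exponent $n_*$ was chosen so that the Hölder and Sobolev inequalities give, for any $b\in L^{n_*}$,
$$\|(b/\tau)^iu\|_2\le C\|b\|_{n_*}^i\|u\|_{H^i_\tau},\qquad0\le i\le\ell.\tag{5.1}$$
Consequently
$$\mathcal A(h,z)=\tau^{-m}\big(Q_h+z(\,,)_h\big):H^\ell_\tau\to H_\tau^{-\ell}$$
is bounded and holomorphic in $h\in\mathcal B$. We have $\tau^m(F+z)^{-1}=\mathcal A(h,z)^{-1}\rho$.

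We have $\beta(h)\le\beta(h_*)+\beta(h-h_*)$. After shrinking $\mathcal B$, this is a fixed constant plus a function which is small in $L^{n_*}$. By (5.1) the terms with $i+j<m$ are then small for large $\tau$, and so
$$\Re\langle\mathcal A(h,\tau^m)u,u\rangle\ge c\|u\|^2_{H^\ell_\tau},\qquad h\in\mathcal B,\quad\tau\ge\tau_0.\tag{5.2}$$
By (2.2), the same bound holds if $h$ has values in $\mathcal C$ and frequency at most $\lambda$, and $\tau\ge\tau_0\lambda$, provided $\tau_0$ is large. Since $\Lambda^{-\ell}\in\mathfrak S_{2p}$ for $p>n/m$, the trace $\Theta(h,z)$ is defined and holomorphic in $h$ wherever $\mathcal A(h,z)$ is invertible.

The first lemma compares a rough metric with one which is smooth at scale $\tau$. Their difference need not be small.

**Lemma 5.1.** *Let $\tau\ge1$ and $|z|\le C\tau^m$. Let $h\in\mathcal B$, and let $h'$ have values in $\mathcal C$ and frequency at most $\tau$. Suppose that $\mathcal A(h,z)$ and $\mathcal A(h',z)$ have inverses of norm at most $C$. Then with $k=h-h'$,*
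$$\tau^{mN-n}\big|\Theta(h,z)-\Theta(h',z)-D\Theta(h',z)k\big|\le C'\mathcal D,\qquad\mathcal D:=\sum_{j=0}^\kappa\tau^{-2j}\|\nabla^jk\|_2^2 .$$

*Proof.* **Step 1: the coefficients.** Put
$$Y=1+\beta(k)/\tau,\qquad\psi=\min\Big(1,\sum_{j=0}^\kappa\tau^{-j}|\nabla^jk|\Big).$$
Write
$$\mathcal A(h,z)-\mathcal A(h',z)=\sum(\tau^{-i}\nabla^i)^*b_{ij}\,\tau^{-j}\nabla^j,\qquad b=\rho(h)-\rho(h').$$
Let $b_{ij}^1$ and $b^1$ be the linearizations of $b_{ij}$ and $b$ in $k$ at $h'$. Where $\psi<1$ use Taylor's formula and (2.2), and where $\psi=1$ use the weight condition in (B). This gives
$$|b_{ij}|\le C\psi Y^{m-i-j},\qquad|b|\le C\psi,\qquad|b_{ij}-b^1_{ij}|+|b-b^1|\le C\psi^2Y^m.\tag{5.3}$$
Also $\psi^2Y^m\le C\psi^2+C\tau^{-m}\sum_{j=1}^\kappa|\nabla^jk|^{m/j}$. Since $k$ is bounded, (2.3) gives
$$\int_M\psi^2Y^m\le C\mathcal D.\tag{5.4}$$

**Step 2: Schatten bounds.** We claim that for $0\le i\le\ell$ and $2\le p\le\infty$,
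$$\|\psi^{2/p}Y^i\Lambda^{-i-mN/p}\|_{\mathfrak S_p}\le C(\tau^n\mathcal D)^{1/p}.\tag{5.5}$$
For $p=\infty$ this follows from (5.1), since $Y\le C+\beta(h)/\tau$. For $p=2$ it follows from (5.4), since the kernel of $\Lambda^{-2i-mN}$ is $O(\tau^n)$. The general case follows by interpolating the family $\psi^\zeta Y^i\Lambda^{-i-\zeta mN/2}$, $0\le\Re\zeta\le1$.

Let $B=\Lambda^{-\ell}(\mathcal A(h,z)-\mathcal A(h',z))\Lambda^{-\ell}$, and suppose $1/p=1/p_1+1/p_2\le1/2$. As $\psi\le\psi^{2/p}$, (5.3) lets us write $b_{ij}$ as a bounded function multiplied by $\psi^{2/p_1}Y^{\ell-i}$ and by $\psi^{2/p_2}Y^{\ell-j}$. Thus (5.5) gives
$$\|\Lambda^{-mN/p_1}B\Lambda^{-mN/p_2}\|_{\mathfrak S_p}\le C(\tau^n\mathcal D)^{1/p}.\tag{5.6}$$
The same bound holds with $b$ in place of $B$.

**Step 3: a finite expansion.** Put $X=\Lambda^\ell\mathcal A(h,z)^{-1}\Lambda^\ell$, and define $X'$ and $\rho'$ using $h'$. Then $X$ is bounded on $L^2$, while $X'$ and $\rho'$ have order $0$ at scale $\tau$. The resolvent identity gives
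$$\tau^{mN}\Theta(h,z)=\operatorname{tr}\Big(\Lambda^{-\ell}\big(X'-X'BX'+X'BXBX'\big)\Lambda^{-\ell}(\rho'+b)\Big)^N.$$
Multiply out. Call $B$ and $b$ *simple vertices*, and $BXB$ a *double vertex*. Each term is the trace of a cyclic product of vertices, separated by operators built from $X'$, $\rho'$ and $\Lambda^{-\ell}$. These operators have orders $-t_1,\dots,-t_v$ at scale $\tau$, where $t_i\ge0$ and $\sum t_i=mN$.

The term without vertices is $\tau^{mN}\Theta(h',z)$.

The terms with exactly one vertex, which is simple, integrate $b_{ij}$ and $b$ against kernels of size $O(\tau^n)$. Replacing $b_{ij},b$ by $b^1_{ij},b^1$ turns their sum into $\tau^{mN}D\Theta(h',z)k$. By (5.3) and (5.4), the error is $O(\tau^n\mathcal D)$.

In every other term, write each separating operator as a bounded operator with $\Lambda^{-t_i/2}$ on both sides. Attach these factors to the adjacent vertices, with exponents $1/p_i=t_i/(2mN)\le1/2$. A simple vertex now lies between two distinct separating operators, so its two exponents sum to at most $1/2$ and (5.6) applies. To a double vertex apply (5.6) twice, with exponent $\infty$ next to $X$. All the exponents together sum to $1$, so Hölder's inequality bounds the trace by $C\tau^n\mathcal D$. ∎

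Put $\theta(h,\tau)=\tau^{mN-n}\Theta(h,\tau^m)$. For smooth $h$, (3.3) gives a smooth section $G(h,\tau)$ with
$$D\theta(h,\tau)k=\langle\!\langle G(h,\tau),k\rangle\!\rangle .$$
By continuity this holds for all $k\in\mathcal X$. The second lemma is a Moser estimate for $G$ which is uniform as $\tau\to\infty$.

**Lemma 5.2.** *If $\tau_0$ is large, the following holds. Let $\lambda\ge1$, and let $h$ have values in $\mathcal C$ and frequency at most $\lambda$. Then for all integers $i,K\ge0$ and $0<\varepsilon\le1/\tau_0$,*
$$\big\|\partial_\varepsilon^i\big(G(h,\lambda/\varepsilon)-G(0,\lambda/\varepsilon)\big)\big\|_{H^K}\le C_{i,K}\|h\|_{H^K}.$$

*Proof.* **Step 1: a functional on $\mathbb R^n$.** Consider operators $\mathcal F$ of order $m$ in $y\in\mathbb R^n$ which are uniformly elliptic, have coefficients in a bounded subset of $C_b^\infty$, and have $(\mathcal F+1)^{-1}:H^{-\ell}\to H^\ell$ uniformly bounded. By elliptic regularity, $(\mathcal F+1)^{-1}$ maps $H^t\to H^{t+m}$ for all $t$.

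Conjugation by $\langle\delta y\rangle^I$ changes $\mathcal F$ by $O(\delta)$ as a map $H^{t+m}\to H^t$. Taking $\delta$ small, we see that the inverse is also uniformly bounded $\langle y\rangle^IH^t\to\langle y\rangle^IH^{t+m}$, for every real $I$.

For $|\beta|\le m$, let $\mathcal E_\beta(\mathcal F)$ be the kernel of $\partial^\beta(\mathcal F+1)^{-N-1}$ at $(0,0)$. Its derivative in the directions $B_1,\dots,B_k$ is a sum of such kernel values for products of resolvents and the $B_l$, of total order at most $-mN$. The delta function at $0$ lies in $\langle y\rangle^IH^{-mN/2}$ for every $I$. So for every $I\geq 0$,
$$|D^k\mathcal E_\beta(\mathcal F)(B_1,\dots,B_k)|\le C\prod_l\sup_y\langle y\rangle^{-I}\sum_{|\gamma|\le L_0}|\partial^\gamma B_l(y)|.\tag{5.7}$$
Here $B_l(y)$ denotes the coefficients of $B_l$, and $L_0$ depends only on $m$ and $N$.

**Step 2: reduction to $\mathbb R^n$.** Work on a small coordinate ball, with orthonormal trivializations. Extend the coefficient functions of the forms to $x\in\mathbb R^n$ by composing with a smooth map into the chart which is the identity near the ball. Replace $h$ by $\chi h$, where $0\le\chi\le1$ is a cutoff equal to $1$ near the ball. We obtain an operator $\tilde F$ on $\mathbb R^n$ which agrees with $F$ near the ball and satisfies (5.2) for $\tau=\lambda/\varepsilon$.

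Let $\chi_1,\chi_2$ be cutoffs supported where $F=\tilde F$, with $\chi_2=1$ near $\operatorname{supp}\chi_1$. The resolvents satisfy
$$\chi_1(\tilde R-R)\chi_1=\chi_1R\,[F,\chi_2]\,\tilde R\chi_1 .$$
Each derivative of this in $\tau$ or $h$ is a sum of products of resolvents and differential operators, in which one factor is supported away from $\operatorname{supp}\chi_1$. Commuting a cutoff through such a product gains a factor $\tau^{-1}$ and one order at scale $\tau$. Repeating with nested cutoffs shows that the kernel is $O(\tau^{-\infty})$ with all derivatives.

By (2.2), the derivative of this kernel along the path $th$, $0\le t\le1$, is $O(\tau^{-\infty}\|h\|_\infty)=O(\tau^{-\infty}\|h\|_2)$, again with all derivatives. Since $\partial_\varepsilon=-\lambda^{-1}\tau^2\partial_\tau$, the replacement of $F$ by $\tilde F$ costs an error which obeys the required estimate.

**Step 3: rescaling.** Put $H_x(u)=(\chi h)(x+u/\lambda)$. By (2.2), these functions lie in a bounded subset of $C_b^\infty$. Let $\mathcal F$ be the operator $\tau^{-m}\tilde F$ written in the variable $y$, where the point of $\mathbb R^n$ is $x+y/\tau$. By the weight condition, the coefficient of $\partial_y^\beta$ is $\varepsilon^{m-|\beta|}$ times a fixed smooth function of
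$$x+\varepsilon y/\lambda,\qquad1/\lambda,\qquad(\partial^\gamma H_x)(\varepsilon y)\quad(|\gamma|\le m).$$
These operators satisfy the hypotheses of Step 1 uniformly for $0\le\varepsilon\le1/\tau_0$.

The kernel of $\partial^\beta\tilde R^{N+1}$ at $(x,x)$ is $\tau^{n+|\beta|-m(N+1)}\mathcal E_\beta(\mathcal F)$. By (3.3) and (1.2), $G$ is therefore, up to a fixed smooth density, a sum of terms
$$(\varepsilon\lambda^{-1}\partial_x)^\alpha\,\mathcal G(x,\varepsilon,H_x),\qquad\mathcal G=\pm N\operatorname{tr}\big(\tau^{|\alpha|+|\beta|-m}A_{\alpha\beta}\,\mathcal E_\beta(\mathcal F)\big).$$
The factor $\tau^{|\alpha|+|\beta|-m}A_{\alpha\beta}$ is a smooth function of $x$, $\varepsilon$, $1/\lambda$ and a jet of $H_x$ at $0$. Since $\lambda^{-j}\|h\|_{H^{K+j}}\le C\|h\|_{H^K}$, it is enough to prove the estimate for $\mathcal G$.

An $\varepsilon$-derivative of the coefficients costs at most one factor of $\langle y\rangle$ and one more derivative of $H$. Using (5.7) and $\langle\varepsilon y\rangle\le\langle y\rangle$, we get the following bound on the partial derivatives of $\mathcal G$ in its three arguments:
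$$\big|\partial_x^\gamma\partial_\varepsilon^iD^k_H\mathcal G(H_1,\dots,H_k)\big|\le C\prod_l[H_l],\qquad[H]:=\sup_u\langle u\rangle^{-n-1}\sum_{|\gamma'|\le L_1}|\partial^{\gamma'}H(u)|.\tag{5.8}$$
Here $L_1$ is independent of $\lambda$ and $\varepsilon$.

**Step 4: the $L^2$ bound.** Put $\mathcal Mv(x)=[v(x+\cdot/\lambda)]$. Sobolev embedding on cubes of side $1/\lambda$ and the summability of $\langle u\rangle^{-n-1}$ give
$$\|\mathcal Mv\|_p\le C\sum_{|\gamma|\le L_1+n+1}\lambda^{-|\gamma|}\|\partial^\gamma v\|_p,\qquad2\le p<\infty.\tag{5.9}$$
Take at most $K$ total derivatives in $x$ of $\partial_\varepsilon^i\big(\mathcal G(x,\varepsilon,H_x)-\mathcal G(x,\varepsilon,0)\big)$.

The term in which no derivative falls on $H_x$ is $O(\mathcal M(\chi h))$, by (5.8) and the mean value theorem. Its $L^2$ norm is $O(\|h\|_2)$.

Each other term is $O\big(\prod_l\mathcal M(\partial^{\gamma_l}(\chi h))\big)$, where $|\gamma_l|\ge1$ and $K'=\sum|\gamma_l|\le K$. Apply Hölder's inequality with exponents $2K'/|\gamma_l|$, and then (5.9). Finally apply (2.3) to the functions $\lambda^{-|\gamma|}\partial^\gamma(\chi h)$, which are $O(1)$ in $L^\infty$ and $O(\|h\|_{H^K})$ in $H^K$. The powers $|\gamma_l|/K'$ of $\|h\|_{H^K}$ sum to $1$, so the $L^2$ norm of the term is $O(\|h\|_{H^K})$. ∎

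## 6. The dyadic decomposition.

*Proof of Theorem 2(a).* Let $h_*\in\mathcal U\cap\mathcal H$, and take $N>\max(n/m,\Re s)$. Choose $\tau_0$ as in Section 5 and $\delta$ as in Section 3. Shrink $\mathcal B$ so that $\mathcal A(h,z)$, formed with $\tau=1$, has a uniformly bounded inverse for $h\in\mathcal B$ and $z\in\Sigma$. Formula (3.2) then holds for $h\in\mathcal B\cap\mathcal U$ and $n/m<\Re s<N$. We use it as the definition of $\mathcal Z$ for complex $h\in\mathcal B$.

The integral over $\Sigma$ is holomorphic in $h$ and $s$. Put
$$\theta^\flat(h,\tau)=\theta(h,\tau)-\theta(0,\tau)-D\theta(0,\tau)h .$$
By Section 3, the two subtracted terms contribute to $\mathcal Z$ a constant and a pairing of $h$ with a smooth section, both holomorphic for $\Re s<N$. It remains to continue
$$W(h,s)=\frac1{\Gamma(S)}\int_{\tau_0}^\infty\tau^{n-ms}\,\theta^\flat(h,\tau)\,\frac{d\tau}\tau .$$

Let $h_\nu=P_\nu h$, so $h_0=0$, and let $\tau_\nu=2^\nu\tau_0$. Fix an integer $K>\max(r,\kappa)$, and put
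$$e_\nu=\big\|\min\{(2^{-\nu}\Omega)^K,(2^{-\nu}\Omega)^\kappa\}\,h\big\|_2 .$$
The spectral theorem gives
$$\|h_\nu\|_{H^K}\le C2^{\nu K}e_\nu,\qquad\|h-h_\nu\|_{H^j}+\|h_\nu-h_{\nu-1}\|_{H^j}\le C2^{\nu j}e_\nu\quad(-K\le j\le\kappa).\tag{6.1}$$
Summing geometric series on each eigenspace of $\Omega$ gives, in each of the three cases defining $\mathcal H$,
$$\sum_{\nu\ge0}(1+\nu)^J2^{2r\nu}e_\nu^2\le C\|h\|^2_{\mathcal H}.\tag{6.2}$$

*Frequencies above $\tau$.* For $\tau_\nu\le\tau\le\tau_{\nu+1}$, let $E_\nu(\tau)=\theta^\flat(h,\tau)-\theta^\flat(h_\nu,\tau)$. Then
$$E_\nu=\big(\theta(h)-\theta(h_\nu)-D\theta(h_\nu)(h-h_\nu)\big)+\langle\!\langle G(h_\nu)-G(0),\,h-h_\nu\rangle\!\rangle .$$
Apply Lemma 5.1 to the first term. Apply Lemma 5.2 to the second, pairing $H^K$ with $H^{-K}$. By (6.1),
$$|E_\nu(\tau)|\le Ce_\nu^2.\tag{6.3}$$

*Frequencies below $\tau$.* For $\nu\ge1$ and $0<\varepsilon\le1/\tau_0$, let
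$$f_\nu(\varepsilon)=\theta^\flat(h_\nu,2^\nu/\varepsilon)-\theta^\flat(h_{\nu-1},2^\nu/\varepsilon).$$
With $k_\nu=h_\nu-h_{\nu-1}$,
$$f_\nu(\varepsilon)=\int_0^1\langle\!\langle G(h_{\nu-1}+tk_\nu,2^\nu/\varepsilon)-G(0,2^\nu/\varepsilon),\,k_\nu\rangle\!\rangle\,dt .$$
Lemma 5.2 and (6.1) give
$$|\partial_\varepsilon^if_\nu|\le C_ie_\nu^2\quad\text{for all }i.\tag{6.4}$$
So $f_\nu$ is smooth up to $\varepsilon=0$. Its Taylor series there is even, by Section 3, because $h_\nu$ and $h_{\nu-1}$ are smooth.

On $[\tau_\nu,\tau_{\nu+1}]$ we have $\theta^\flat(h,\tau)=E_\nu(\tau)+\sum_{\mu=1}^\nu f_\mu(2^\mu/\tau)$. For $\Re s>n/m$ everything converges absolutely, and we may rearrange:
$$W(h,s)=\sum_{\nu\ge0}\frac1{\Gamma(S)}\int_{\tau_\nu}^{\tau_{\nu+1}}\tau^{n-ms}E_\nu(\tau)\frac{d\tau}\tau+\sum_{\nu\ge1}\frac{2^{\nu(n-ms)}}{\Gamma(S)}\int_0^{1/\tau_0}\varepsilon^{2S}f_\nu(\varepsilon)\frac{d\varepsilon}\varepsilon.\tag{6.5}$$
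Taylor's formula continues the last integral meromorphically, with simple poles only at $S=0,-1,\dots$. These are cancelled by $1/\Gamma(S)$. By (6.4), the quotient is $O(e_\nu^2)$ on compact subsets of $\mathbb C$.

Thus every term of (6.5) is entire in $s$ and holomorphic in $h\in\mathcal B$. On compact subsets of $\Re s\ge\sigma$, the first $J$ derivatives in $s$ of the $\nu$th terms are $O\big((1+\nu)^J2^{2r\nu}e_\nu^2\big)$. By (6.2), the series and these derivatives converge uniformly on such sets, and
$$|\partial_s^iW(h,s)|\le C\|h\|_{\mathcal H}^2,\qquad0\le i\le J,\quad h\in\mathcal B\cap\mathcal H.\tag{6.6}$$
This gives the continuation in $s$. A locally bounded pointwise limit of holomorphic functions on a Banach space is holomorphic, which gives the analyticity in $h$. ∎

*Proof of Theorem 2(b).* Take $h_*=0$, and let $\delta_1$ be the radius of $\mathcal B$. Use (6.6) for the first integral in (3.2). For the integral over $\Sigma$, use Lemma 5.1 with $\tau=1$ and $h'=0$. We get
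$$|\Phi(h)-\Phi(0)-D\Phi(0)h|\le C\|h\|_{\mathcal H}^2$$
for all complex $h\in\mathcal B\cap\mathcal H$. Cauchy's inequality for $t\mapsto\Phi(th)$ on the circle $|t|=\delta_1/(2\|h\|_{\mathcal X})$ gives (1.4). The same function is holomorphic for $|t|<\delta_1/\|h\|_{\mathcal X}$, which gives convergence of the Taylor series. Summing (1.4) over $k\ge3$ gives (1.5). ∎

*Proof of Theorem 2(c).* We first note that $V_s$ has degree at most $2\kappa$. For $\kappa=\ell$ this is part of Theorem 1. For $\kappa=0$ and $\Re s>n/m$, (1.4) with $J=0$ shows that $T_s$ is bounded on $L^2$, while $U_s$ has negative order. The terms of $V_s$ of positive degree therefore vanish for these $s$, and hence for all $s$.

Work in coordinates near $x$. Choose a real cutoff $\chi$ with support so small that $c_0=\frac12\int\chi^2\langle k,u_s(\cdot,\xi)k\rangle\ne0$. Let $L_\lambda\to\infty$ with $L_\lambda\le\log\lambda$, and put
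$$h_\lambda(y)=L_\lambda\,\lambda^{-r}(\log\lambda)^{-J/2}\chi(y)\cos(\lambda y\cdot\xi)\,k .$$
Then $\|h_\lambda\|_{\mathcal H}\asymp L_\lambda$. Since $r>\kappa$, we have $h_\lambda\to0$ in $\mathcal X$, and also in $C^t$ for $t<r$.

The leading term of the symbol of $\partial_s^JU_s$ is $(-m\log|\xi|)^Ju_s$, and $V_s$ has degree less than $2r$. Hence
$$|D^2\Phi(0)(h_\lambda,h_\lambda)|=\big(m^J|c_0|+o(1)\big)L_\lambda^2 .$$
The linear term tends to $0$, and the right side of (1.5) is $o(L_\lambda^2)$. So $|\Phi(h_\lambda)|\asymp L_\lambda^2$.

For the Laplace–Beltrami operator with $n\ge3$, take $k\ne0$ trace-free with $k\xi=0$. Then $f'_k(\xi,\eta)=-k(\eta,\eta)$, and [Ok2, Theorem 2(f)] gives
$$\langle k,u_s(x,\xi)k\rangle=\frac{\Gamma(1-S)^2}{2(4\pi)^{n/2}\,\Gamma(2-2S)}\,|\xi|^{n-2s}|k|^2 .$$
This is nonzero for $\Re s<n/2$. ∎

*Remark.* For the conformal Laplacian with $n\ge3$, the space $\mathcal X=L^\infty\cap W^{1,n}$ cannot be replaced by $L^\infty\cap W^{1,p}$ with $p<n$. On $\mathbb R^n$ consider
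$$dx_1^2+e^{v}dx_2^2+e^{-v}dx_3^2+dx_4^2+\dots+dx_n^2,\qquad v=\varepsilon\chi\cos\lambda x_1 .$$
The scalar curvature is $-\frac12(\partial_1v)^2+O(1)$. So for fixed $\varepsilon$ and large $\lambda$, the form of the conformal Laplacian is negative on a fixed test function. Shrink this perturbation into a ball of radius $t$ in $M$. As $t\to0$, its $L^\infty$ norm stays $O(\varepsilon)$ and its $W^{1,p}$ norm tends to $0$, while the lowest eigenvalue tends to $-\infty$.
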